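\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Asymptotically Exact Adaptive Estimation\\ of a Convex Function in the Sup-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotic minimax risk, in the sup-norm, for a convex regression function in a H\"older class with exponent $r\in(1,2]$ and radius $L$. We then construct one estimator, using neither $r$ nor $L$, that attains this risk with the exact constant for all $r$ and $L$ on every interior interval. Convexity thus removes the loss of efficiency that accompanies sup-norm adaptation in unconstrained regression. On the closed interval we determine the exact price of adaptation. It equals one for $r\ge7/4$, exceeds one for $r\le3/2$, and is unbounded as $r\downarrow1$. This answers a question of Wang and Shen. The proof rests on a new inequality between convex functions of different H\"older radii and on a deconvolution test that pools distant locations.
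\end{abstract}

\noindent\emph{AMS subject classification:} Primary 62G08.\\
\emph{Keywords:} Adaptive estimation, convex regression, exact constant, minimax risk, sup-norm.

\section{Introduction}

We observe
\begin{equation}
y_i=f(x_i)+\sigma\epsilon_i,\qquad x_i=i/n,\quad i=1,\dots,n,
\end{equation}
where the $\epsilon_i$ are independent standard normal variables and $\sigma>0$ is known. The function $f$ belongs to one of the classes
\[
\mathcal C(r,L)=\big\{f\text{ convex on }[0,1]:\ |f'(x)-f'(x')|\le L|x-x'|^{r-1}\text{ for all }x,x'\big\},
\]
with $1<r\le2$ and $L>0$. Our aim is to estimate $f$ in the sup-norm, without knowing $r$ or $L$, as accurately as if both were given.

Rates of convergence for this problem are well understood. The least squares estimator attains the rate $(\log n/n)^{r/(2r+1)}$ on interior intervals \cite{DFJ}; see \cite{Peng} for a recent general treatment of least squares in the sup-norm. Wang and Shen \cite{WS} obtained this rate on all of $[0,1]$ with convex B-splines, and proposed a procedure that adapts to $r$ when $L$ is known. Lebair, Shen and Wang \cite{LSW} proved a lower bound of the same order. These results hold up to unspecified constants. Wang and Shen \cite[Section 4]{WS} left open the construction of an asymptotically exact adaptive estimator.

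Without a shape constraint, the exact minimax constant was found by Korostelev \cite{Kor} and Donoho \cite{Don}. There it cannot be attained adaptively: an unknown smoothness forces a loss of efficiency \cite{Lep92,Tsy}. Under convexity, adaptation is known to be easier. Confidence intervals can adapt in rate \cite{CLX}, and D\"umbgen \cite{Dum} obtained sharp constants for confidence bands at twice differentiable functions. To our knowledge, the minimax constant for $\mathcal C(r,L)$ with $r<2$ has not been identified, and no exactly adaptive estimator has been given for these classes.

The main difficulty is to adapt between classes whose rates differ only by a constant factor. This arises when $L$ is unknown, and also when $r$ ranges over a continuum. The usual two-point condition for exact adaptation at a single location fails for such classes; see the example after Theorem \ref{thm:key}. We get around this by pooling information across locations. The contributions are as follows.

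\begin{enumerate}
\item We prove an inequality for pairs of convex functions with different H\"older radii (Theorem \ref{thm:key}). We also construct a test that supplies its hypotheses at all locations at once (Proposition \ref{prop:test}).
\item These tools give three statistical results.
\begin{enumerate}
\item[(2.1)] The exact minimax risk over $\mathcal C(r,L)$ (Theorem \ref{thm:minimax}). Its constant solves an extremal problem and is given in closed form to within one percent. The factor $\log n$ of the unconstrained problem becomes $(r-1)\log n$.
\item[(2.2)] One estimator that attains this risk on interior intervals, for the whole continuum of pairs $(r,L)$ (Theorem \ref{thm:adapt}).
\item[(2.3)] The exact price of adaptation on $[0,1]$, attained by the same estimator (Theorem \ref{thm:closed}).
\end{enumerate}
\end{enumerate}

Section \ref{sec:form} introduces the extremal problems, and Section \ref{sec:main} states the results and defines the estimator. Section \ref{sec:disc} lists remaining questions. Sections \ref{sec:pfconst}--\ref{sec:lower} contain the proofs.

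\section{Formulation and Extremal Problems}\label{sec:form}

For a closed interval $I\subset[0,1]$ of positive length, put
\[
\mathcal R_n(\hat f;r,L;I)=\sup_{f\in\mathcal C(r,L)}\E\sup_{x\in I}|\hat f(x)-f(x)|.
\]
Throughout,
\[
\alpha=r-1,\qquad p=2r+1,\qquad \gamma=1/p,\qquad \nu=1-\gamma\in(2/3,4/5].
\]
Let $\F_r$ be the set of convex functions on $\mathbb R$ whose second derivative, viewed as a measure, satisfies $f''(J)\le|J|^{\alpha}$ for every interval $J$. Define $\F_r^+$ in the same way on $[0,\infty)$. With $\|\cdot\|$ the $L_2$-norm, set
\begin{equation}
\begin{split}
A_r&=\tfrac12\sup\{f(0)-g(0):f,g\in\F_r,\ \|f-g\|\le2\},\\
B_r&=\sup\{g(0):g\in\F_r^+,\ \|g\|\le1\}.
\end{split}
\end{equation}
Thus $2A_r$ is a modulus of continuity in the sense of \cite{Don}. By rescaling,
\begin{equation}\label{eq:mod}
|f(0)-g(0)|\le2A_r\lambda^\gamma(\|f-g\|/2)^\nu\quad(f,g\in\lambda\F_r),\qquad g(0)\le B_r\|g\|^\nu\quad(g\in\F_r^+).
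\end{equation}
Put $N=n^{\alpha\gamma}$ and define the bandwidth $b$ by $nL^2b^{p}=2\sigma^2\log N$. The quantities in our results are
\begin{equation}\label{eq:psi}
\psi_n=\psi_n(r,L)=A_rLb^r=A_rL^{\frac1{2r+1}}\Big(\frac{2(r-1)}{2r+1}\cdot\frac{\sigma^2\log n}{n}\Big)^{\frac r{2r+1}}
\end{equation}
and
\begin{equation}
\chi_r=\frac{B_r}{A_r}\Big(\frac{2-r}{5(r-1)}\Big)^{\frac r{2r+1}}.
\end{equation}
Finally, let
\[
\bar A_r=\frac1{2r}\big\{2^{r-2}(r+1)^r(2r+1)^r\big\}^{\gamma},\qquad \kappa_r=1+\frac{r-1}{100}.
\]

\begin{proposition}\label{prop:const}
Let $1<r\le2$.
\begin{itemize}
\item[(1)] $\bar A_r/\kappa_r\le A_r\le\bar A_r$.
\item[(2)] For each $\ve>0$ there are smooth $f_+,f_-\in\F_r$ such that $f_\pm''$ and $u=(f_+-f_-)/2$ have compact support, $\|u\|<1$, and $u(0)>A_r-\ve$.
\item[(3)] $A_r$ and $B_r$ are continuous in $r$.
\item[(4)] $\chi_r<1$ for $r\ge7/4$, $\chi_r>1$ for $r\le3/2$, and $\chi_r\to\infty$ as $r\downarrow1$.
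\end{itemize}
\end{proposition}

All asymptotic statements below are uniform over $(r,L)$ in compact subsets of $(1,2]\times(0,\infty)$.

\section{Main Results}\label{sec:main}

We begin with the two tools. Let $c=\sqrt{6/7}$ and
\begin{equation}
\varrho(\delta)=\min\Big\{1-\delta,\ \big(1-c\sqrt\delta\big)^{1/2}\Big\},\qquad0\le\delta\le1.
\end{equation}

\begin{theorem}\label{thm:key}
Let $1<r\le2$, $0<\lambda\le\lambda'$ and $0\le\delta\le1$. Suppose that $f,g_0\in\lambda\F_r$ and $g\in\lambda'\F_r$ satisfy
\[
\|g-g_0\|\le\delta,\qquad \|f-g\|\le1+\varrho(\delta),\qquad\|f-g_0\|\le1+\varrho(\delta).
\]
Then $|f(0)-g(0)|\le A_r(\lambda^\gamma+\lambda'^{\,\gamma})$.
\end{theorem}

The condition $\|f-g\|\le2$ alone, which corresponds to the between-class modulus of \cite{CL}, is not enough. Take $r=2$, $\lambda=1$, $\lambda'=3$. Let $f''$ be the indicator of $\{1/3<|x|<4/3\}$ and $g''$ three times the indicator of $\{|x|<1/3\}$, with $f-g$ compactly supported. After rescaling to $\|f-g\|=2$ we have $f(0)-g(0)>1.76$, whereas $A_2(1+3^{1/5})<1.66$.

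The next result explains $\varrho$. If the data are globally consistent with a class, then few locations can lie far from that class, and the noise at those few locations is smaller than the global maximum.

\begin{proposition}\label{prop:test}
Fix a Euclidean space $\mathbb V$, a proper subspace $\mathbb A$, and $C,\tau>0$. Let $\Theta=\Theta+\mathbb A$ be closed and convex. Observe
\[
Y_j=\theta_j+Z_j/\sqrt{2\log M},\qquad j\in J,\quad|J|\le M,
\]
where the $Z_j$ are independent standard normal vectors. Assume that $\Theta$ and all $\theta_j$ lie within distance $C$ of $\mathbb A$. Call $v$ \emph{compatible} with $(Y_j,\Theta)$ if, for some $\delta\in[0,1]$,
\[
\dist(v,\Theta)\le\delta+\tau\qquad\text{and}\qquad\|Y_j-v\|\le\varrho(\delta)+\tau .
\]
There is a test of $\Theta$ with the following properties, which hold with probability tending to one as $M\to\infty$, uniformly in $\Theta$, $J$ and $(\theta_j)$.
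\begin{itemize}
\item[(1)] If all $\theta_j\in\Theta$, the test accepts.
\item[(2)] If the test accepts, every $\theta_j$ is compatible with $(Y_j,\Theta)$.
\end{itemize}
\end{proposition}

The test is given explicitly in Section \ref{sec:pftest}.

\subsection{Exact Minimax Risk}

\begin{theorem}\label{thm:minimax}
For every closed interval $I\subset[0,1]$ of positive length,
\[
\inf_{\hat f}\mathcal R_n(\hat f;r,L;I)=(1+o(1))\,\psi_n(r,L).
\]
\end{theorem}

The factor $r-1$ in \eqref{eq:psi} has a simple source. A convex function is hard to estimate only where its slope increases by order $b^{r-1}$ over a distance $b$. Since the slope is monotone, this can happen at only about $b^{1-r}$ of the $b^{-1}$ available places. For $r=2$, subtracting $Lx^2/4$ turns $\mathcal C(2,L)$ into an unconstrained H\"older ball, and we recover the constant of \cite{Don}.

\subsection{Adaptive Estimation on Interior Intervals}

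\begin{theorem}\label{thm:adapt}
There is an estimator $\hat f$, depending only on the data, $n$ and $\sigma$, such that for every $r\in(1,2]$, every $L>0$ and every closed interval $I\subset(0,1)$ of positive length,
\[
\mathcal R_n(\hat f;r,L;I)=(1+o(1))\,\psi_n(r,L).
\]
\end{theorem}

If a convex estimate is wanted, take the greatest convex minorant of $\hat f$ on $I$. This does not increase the loss, because $f-e\le\hat f\le f+e$ implies the same bounds for the minorant.

We now define the estimator. Fix $\ve\in(0,1)$ and a compact set $\mathcal K$ of pairs $(r,L)$, with smallest exponent $r_0$. The tuning constants $\eta,K_0,\lambda_0,\lambda_1,k$ depend only on $\ve$, $\mathcal K$ and $\sigma$, and are chosen in Section \ref{sec:upper}. In the end $\ve\to0$ and $\mathcal K$ exhausts the parameter set slowly with $n$.

\medskip\noindent\emph{Step 1: a band and a scale.} With an auxiliary standard normal vector $\zeta$, form the independent samples
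\[
y'=y+\sigma\ve^{-1/2}\zeta,\qquad y''=y-\sigma\ve^{1/2}\zeta.
\]
Call an integer $m\ge0$ admissible at a design point $x$ if $x\pm2m/n$ are design points. Let $S_m(x)$ and $S_m'(x)$ be the averages of $y'$ over the points $x+j/n$ and $x+2j/n$, respectively, for $|j|\le m$. Put
\[
W_m=S_m'-S_m,\qquad t_m=\sigma\Big\{\frac{10(1+1/\ve)\log n}{2m+1}\Big\}^{1/2},\qquad w(x)=\min_m\{W_m(x)_++3t_m\},
\]
where the minimum is over admissible $m$. Let $\tilde f(x)=S_m(x)$ at a minimizer. The band $\tilde f\pm w$ is of the kind used in \cite{Dum,CLX}. Let $\hat m\le n/8$ be the largest integer such that $W_m(x)\le3t_m$ for all $m\le\hat m$ and all $x$ at which $m$ is admissible.

\medskip\noindent\emph{Step 2: the active locations.} Put $l=\lfloor\hat m/k\rfloor$ and $\hat b=kl/n$. Define $\hat r$ by $\hat b=n^{-1/(2\hat r+1)}$, truncated to $[r_0,2]$. Set
\[
M=n^{\frac{\hat r-1}{2\hat r+1}}e^{\sqrt{\log n}},\qquad a=\sigma\Big\{\frac{2(1+\ve)\log M}{n\hat b}\Big\}^{1/2},\qquad z=\frac{3(K_0+k)\hat m}{n}.
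\]
A design point $x\in[z,1-z]$ is \emph{active} if $w(x)>\eta t_{\hat m}$. Cut the design into consecutive bins of $l$ points. A bin is active if its center is within $l/n$ of an active point.

Let $\mathbb V$ be the space of vectors $(v_i)_{|i|\le k^2}$ with $\|v\|^2=k^{-1}\sum v_i^2$, and let $\mathbb A$ be the subspace of affine vectors. For an active bin $j$, let $aY_j\in\mathbb V$ be the vector of means of $y''$ over the bins $j-k^2,\dots,j+k^2$. Let $\Theta_r\subset\mathbb V$ be the polyhedron on which the slopes $s_i=k(v_{i+1}-v_i)$ satisfy
\[
0\le s_{i'}-s_i\le\{(i'-i)/k\}^{r-1}\qquad(i<i').
\]

\medskip\noindent\emph{Step 3: the radius and the estimate.} Treat each residue class of active bins modulo $2k^2+1$ separately, so that the $Y_j$ involve disjoint observations. Among the values $\lambda=\lambda_0(1+\ve)^i\in[\lambda_0,\lambda_1]$, let $\hat\lambda$ be the smallest for which the test of Proposition \ref{prop:test}, with $\tau=1/k$, accepts $\lambda\Theta_{\hat r}$. For each $j$, intersect the intervals
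\begin{equation}\label{eq:int}
v_0\pm(1+\ve)A_{\hat r}\lambda^{1/(2\hat r+1)}
\end{equation}
over all $\lambda\in[\hat\lambda,\lambda_1]$ and all $v\in\lambda\Theta_{\hat r}$ compatible with $(Y_j,\hat\lambda\Theta_{\hat r})$. Let $T_j$ be the midpoint of the intersection. Let $T$ interpolate the values $aT_j$ linearly between bin centers. If any of these operations is undefined, put $T=\tilde f$.

\medskip\noindent\emph{Step 4: the ends.} This step is a variant of Lepski's rule \cite{Lep90}. Let $q$ be the smallest power of two exceeding $(\log n)^{1/4}$. For a power of two $m\in[2q,n/2]$, consider vectors indexed by $1,\dots,m$. Let $\Pi_m^0$ be the projection onto affine vectors, and $\Pi_m$ the projection onto vectors that are affine on each of $q$ equal consecutive blocks. With $|\cdot|$ the Euclidean norm, put
\[
X_m=|(\Pi_m-\Pi_m^0)y|/\sigma,\qquad u_m=\{\log_+(n^{4/5}/m)\}^{1/2}+(\log n)^{1/4}.
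\]
Let $\check m$ be the smallest $m$ with $X_m>u_m$, or the largest available $m$ if there is none. On $[0,1/2]$, let $\check f$ be the least squares fit of a separate line to each block of $\check m/q$ consecutive observations, the first line being extended to $0$. Define $\check f$ on $(1/2,1]$ in the same way, starting from the right.

\medskip\noindent\emph{Step 5: assembly.} At a design point $x$, take $\check f(x)$ if $x\notin[z,1-z]$, take $T(x)$ if $x$ is active, and take $\tilde f(x)$ otherwise. Project this value onto $[\tilde f(x)-w(x),\tilde f(x)+w(x)]$. Assign the value $\check f(0)$ at $0$ and interpolate linearly. Finally, average the resulting function over $\zeta$.

\subsection{Adaptive Estimation on the Closed Interval}

\begin{theorem}\label{thm:closed}
\begin{itemize}
\item[(1)] The estimator of Theorem \ref{thm:adapt} satisfies, for all $r\in(1,2]$ and $L>0$,
\[
\mathcal R_n(\hat f;r,L;[0,1])=(1+o(1))\max\{1,\chi_r\}\,\psi_n(r,L).
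\]
\item[(2)] Every estimator $\hat g$ whose sup-norm risk on $[0,1]$ at $f=0$ is at most $n^{-2/5+o(1)}$ satisfies
\[
\mathcal R_n(\hat g;r,L;[0,1])\ge(1-o(1))\max\{1,\chi_r\}\,\psi_n(r,L).
\]
\end{itemize}
\end{theorem}

The condition in (2) holds for every estimator that is rate optimal over a single class $\mathcal C(2,L')$. So $\max\{1,\chi_r\}$ is the exact price of adaptation, and there is no trade-off between different values of $(r,L)$. By Proposition \ref{prop:const}(4), adaptation on $[0,1]$ is free for $r\ge7/4$ and is not free for $r\le3/2$.

\section{Discussion}\label{sec:disc}

Convexity enters in two ways. It provides a band that is valid for every $f$, and this separates classes with different rates at no cost. That band is unavailable at the endpoints, which explains $\chi_r$. Convexity also enters Theorem \ref{thm:key}, which separates classes with the same rate.

We have assumed that $\sigma$ is known. The tuning constant $k$ comes from a compactness argument, and we give no rate for the $o(1)$ terms. The case $r=1$ is not covered, since \eqref{eq:psi} degenerates there. The proof of Theorem \ref{thm:key} uses explicit one-dimensional kernels and the inequality $\nu>1/2$. Whether exact adaptation is possible for convex functions of several variables remains open.

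\section{Proof of Proposition \ref{prop:const}}\label{sec:pfconst}

Let $K(x)=\frac{r+1}{2r}(1-|x|^r)_+$ and $K_h(x)=K(x/h)/h$. Then
\[
\int K=1,\qquad\int|x|^rK=\gamma,\qquad\|K\|^2=\frac{r+1}{p}.
\]
Put $s_0=2^{r-2}\gamma/r$. For $f\in\lambda\F_r$ and $0<t<1$,
\begin{equation}\label{eq:bias}
0\le\langle K_h,f\rangle-f(0)\le\lambda s_0h^r,\qquad\langle K_h-K_{th},f\rangle\le\lambda s_0(1-t^r)h^r .
\end{equation}
Indeed, $\langle K_h,f\rangle-f(0)=\int P_h\,df''$, where $P_h$ is even, compactly supported, and $P_h'(x)=-\int_{x/h}^\infty K$ for $x>0$. Both $P_h$ and $P_h-P_{th}$ are nonnegative and nonincreasing in $|x|$, so their level sets are centered intervals. Both integrals are therefore at most their values at $f=\lambda2^{r-2}|x|^r/r$, for which $f''([-x,x])=\lambda(2x)^\alpha$. This gives \eqref{eq:bias}.

We also use
\begin{equation}\label{eq:opt}
\min_{h>0}\{2\mathsf kh^{-1/2}+\mathsf sh^r\}=\frac pr\,(r\,\mathsf s\,\mathsf k^{2r})^\gamma ,
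\end{equation}
which equals $2\bar A_r$ for $\mathsf k=\|K\|$ and $\mathsf s=s_0$.

\medskip\noindent(1) By \eqref{eq:bias} and \eqref{eq:opt},
\begin{equation}\label{eq:oneside}
g(0)-f(0)\le2\bar A_r\qquad\text{if $f\in\F_r$, $g$ is convex, and $\|f-g\|\le2$.}
\end{equation}
Hence $A_r\le\bar A_r$.

For the lower bound, let $d=2^{1-1/\alpha}\le1$. Let $u$ be even and vanish beyond $1+d$, with $-u'(x)=x^\alpha$ on $[0,1]$ and $-u'(x)=1-(x-1)/d$ on $[1,1+d]$. The negative part of $u''$ gives an interval $J$ mass at most $2(|J|/2)^\alpha$. The positive part consists of two pieces of mass one. An interval meeting just one piece has mass at most $(|J|/d)^\alpha$, and an interval meeting both has $|J|\ge2$. So $u$ is a difference of two elements of $\lambda\F_r$ with $\lambda=2^{1-\alpha}$.

Put $H=u(0)=1/r+d/2$ and $u_0=(H-|x|^r/r)_+$. Direct integration gives $H=2\bar A_r\lambda^\gamma(\|u_0\|/2)^\nu$. Comparing with \eqref{eq:mod}, we get $\bar A_r/A_r\le(\|u\|/\|u_0\|)^\nu$.

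Now $u=u_0$ on $[0,1]$, and $\int_1^\infty u^2=d^3/20$. The function $u_0$ is concave up to its zero, which is at $(1+rd/2)^{1/r}\ge\sqrt{1+d}\ge1+0.41d$. Since $u_0(1)=d/2$, it follows that $\int_1^\infty u_0^2\ge0.41d^3/12$. Also $\int_0^1u_0^2\ge\{1/(r+1)+d/2\}^2\ge(5d/6)^2$. Therefore $\|u\|^2/\|u_0\|^2\le1+0.0231d$. Finally $\nu/2\le0.4$ and $d\le2\alpha/(e\log2)<1.07\alpha$, which yields $\bar A_r/A_r\le1+\alpha/100$.

\medskip\noindent(2) Take a nearly extremal pair $f,g$ and put $u=(f-g)/2$. Since $u\in L_2$ and $u'$ is H\"older, $u$ and $u'$ vanish at infinity. Restrict $f''$ and $g''$ to $[-R,R]$. On $[R,R+1]$, replace $u$ by the cubic that joins it to zero in a $C^1$ way. Add the positive and negative parts of $2u''$ on this interval to $f''$ and $g''$, respectively. Do the same on the left. As $R\to\infty$, the added measures give an interval $J$ mass $o(1)\min(|J|,1)\le o(1)|J|^\alpha$, and $\|u\|$ changes by $o(1)$. Now mollify, and multiply by a constant slightly below one.

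\medskip\noindent(3) A sequence of functions with uniformly H\"older derivatives that is bounded in $L_2[0,1]$ has a locally uniformly convergent subsequence. For a pair $f,g$, we first subtract the tangent line of $f$ at $0$ from both. With Fatou's lemma, this shows that $A_r$ and $B_r$ are upper semicontinuous.

If $f\in\F_r$ and $f''$ is bounded with compact support, then $f\in(1+o(1))\F_{r'}$ as $r'\to r$. By (2), $A_r$ is thus lower semicontinuous. A square integrable $g\in\F_r^+$ is nonnegative and nonincreasing, and
\begin{equation}\label{eq:hinge}
g(x)=\int(v-x)_+\,g''(dv).
\end{equation}
Restricting $g''$ to a compact subset of $(0,\infty)$ and mollifying gives the same conclusion for $B_r$.

\medskip\noindent(4) We have $\bar A_r^{p/r}=(r+1)p\,(8r)^{-1/r}/(2r^2)$. The functions $(h-x)_+^r/r$ show that $B_r^{p/r}\ge p\,r^{-1/r}$. Hence
\[
\chi_r^{p/r}\ge\frac{2r^28^{1/r}(2-r)}{5(r^2-1)}.
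\]
The right side diverges as $r\downarrow1$. For $r\le3/2$ it is at least $4r^2/(5r^2-5)>1$.

For an upper bound, let $g\in\F_r^+$ with $0<\|g\|\le1$, and put $m=-g'(0)$. From $0\le g(x)\le g(0)-mx+x^r/r$ we get $m\le\{rg(0)/\alpha\}^{\alpha/r}$. From $g(x)\ge(g(0)-mx)_+$ we get $g(0)^3\le3m$. Thus $B_r^{p/r}\le3(r/\alpha)^{\alpha/r}\le3e^{1/e}<4.4$. For $r\ge7/4$, part (1) gives $A_r^{p/r}\ge\frac{15}8\,14^{-4/7}\,1.01^{-3}>0.4$. So $\chi_r^{p/r}\le11/15$. \qed

\section{Proof of Theorem \ref{thm:key}}

The map $f\mapsto h^{1/2}f(h\,\cdot)$ preserves $L_2$-norms, multiplies radii by $h^{p/2}$, and multiplies values at $0$ by $h^{1/2}$. So we may assume $\lambda=1$. Put
\[
\xi=\lambda'^{\,\gamma}\ge1,\qquad s=\frac{1+\varrho(\delta)}2,\qquad\Delta=\frac{f(0)-g(0)}{2A_r}.
\]
We must show that $|\Delta|\le(1+\xi)/2$.

\medskip\noindent\emph{Case 1: $\xi\le1.036$.} Apply \eqref{eq:mod} first to $(f,g)$, and then to $(f,g_0)$ and $(g_0,g)$. This gives
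\begin{equation}\label{eq:AB}
|\Delta|\le\xi s^\nu\qquad\text{and}\qquad|\Delta|\le s^\nu+\xi(\delta/2)^\nu.
\end{equation}
Put $v=2s^\nu-1$. If $\xi v\le1$, the first bound suffices.

Suppose $\xi v>1$. Then $s^\nu>(1+\xi)/(2\xi)>0.9826$. Since $1/\nu\le3/2$, we get $1-s<0.0261<4/147$. By the definition of $\varrho$, $c\sqrt\delta\le1-\varrho(\delta)^2=4s(1-s)$. Hence
\[
(\delta/2)^\nu\le s^\nu\big\{\tfrac{28}3(1-s)^2\big\}^{2/3}\le\tfrac43s^\nu(1-s)\le2s^\nu(1-s^\nu)=\frac{1-v^2}2.
\]
The second inequality is equivalent to $1-s\le4/147$, and the third uses $1-s^\nu\ge\nu(1-s)$. The second bound in \eqref{eq:AB} now gives $2|\Delta|\le1+\xi+v(1-\xi v)<1+\xi$.

\medskip\noindent\emph{Case 2: $\xi>1.036$.} By \eqref{eq:oneside}, $-\Delta\le\kappa_r\le1.01<(1+\xi)/2$. We bound $\Delta$ from above in two ways.

For the first bound, let $t=5/12$ and $\vartheta=t^r$. Since $\langle K,K_t\rangle=\frac{r+1}{2r}(1-\gamma t^r)$,
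\[
\frac{\|K-K_t\|^2}{\|K\|^2}=\frac1t-1-\frac{1-t^r}{r}\le\frac75-\frac{1-t^2}2<1.
\]
By convexity, $f(0)\le\langle K_h,f\rangle$. Therefore
\[
f(0)-g(0)\le\langle K_h,f-g\rangle+\langle K_h-K_{th},g-g_0\rangle+\langle K_h-K_{th},g_0\rangle+\{\langle K_{th},g\rangle-g(0)\}.
\]
The first two terms sum to at most $(1+\varrho(\delta)+\delta)\|K_h\|\le2\|K\|h^{-1/2}$. By \eqref{eq:bias}, the last two sum to at most $s_0h^r(1-\vartheta+\vartheta\lambda')$. Optimizing over $h$, we obtain
\begin{equation}\label{eq:C}
\Delta\le\kappa_r\Phi_r(\xi),\qquad\Phi_r(\xi)=(1-t^r+t^r\xi^p)^{1/p}.
\end{equation}

For the second bound we use the kernel $K^*(x)=3(1-|x|)_+(1-2|x|)$, which appears in \cite{Dum}. It has $\|K^*\|^2=12/5$, and for convex $F$,
\[
F(0)-\langle K^*,F\rangle=\int Q\,dF''\ge0,\qquad Q(x)=\tfrac12|x|(1-|x|)_+^3.
\]
The least even majorant of $Q$ that is nonincreasing in $|x|$ has height $27/512$ and integral $1.1\cdot27/512$. Integrating over its level sets and using Jensen's inequality, we get $\int Q\,df''\le1.1^\alpha\cdot27/512$. Rescale $K^*$ and apply \eqref{eq:opt}. The result is
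\begin{equation}\label{eq:D}
\Delta\le\kappa_r\Gamma_r,\qquad\Gamma_r^p=\frac{135}{704}\,rp\,\Big(\frac{1.32\,p}{r+1}\Big)^r .
\end{equation}

It remains to compare \eqref{eq:C} and \eqref{eq:D} with $(1+\xi)/2$. We use three elementary facts.

\begin{itemize}
\item[(a)] The derivative in $\xi$ of $(1+\xi)/\Phi_r(\xi)$ has the sign of $1-\vartheta-\vartheta\xi^{p-1}$. So the inequality $\kappa_r\Phi_r(\xi)\le(1+\xi)/2$ holds on an interval once it holds at both endpoints.
\item[(b)] $\Phi_r(\xi)$ is nonincreasing in $r$. Let $r'>r$ and $\beta=(2r'+1)/p\in[1,r'/r]$. Then $t^{r'}\le\vartheta^\beta$. By convexity of $x^\beta$, $1+\vartheta^\beta(\xi^{p\beta}-1)\le(1-\vartheta+\vartheta\xi^p)^\beta$.
\item[(c)] $\Gamma_r$ is increasing in $r$. The function $G(r)=\log\Gamma_r^p$ satisfies $G'\ge\frac12+\frac25+\log1.98>1.58$ and $G\le G(2)<2.23$. Hence $pG'>2G$.
\end{itemize}

At $\xi=1.036$ we have $\Phi_r(\xi)\le1+t^r(\xi^5-1)/5\le1+0.0387\,t^r$. So $\kappa_r\Phi_r(\xi)\le1+\alpha/100+0.0391\,t^r$. The right side is convex in $r$, and is below $1.017$ at $r=1$ and at $r=2$. It is therefore less than $(1+\xi)/2=1.018$.

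The following table gives values of the explicit functions in \eqref{eq:C} and \eqref{eq:D}, rounded to three decimals.
\[
\begin{array}{c|ccccccc}
r_1&1&1.15&1.30&1.45&1.60&1.75&1.90\\
r_2&1.15&1.30&1.45&1.60&1.75&1.90&2\\
\xi_1&1.33&1.54&1.71&1.86&1.99&2.10&2.16\\ \hline
\kappa_{r_2}\Phi_{r_1}(\xi_1)&1.162&1.266&1.349&1.424&1.491&1.549&1.575\\
\kappa_{r_2}\Gamma_{r_2}&1.163&1.265&1.352&1.426&1.490&1.545&1.577\\
(1+\xi_1)/2&1.165&1.270&1.355&1.430&1.495&1.550&1.580
\end{array}
\]
Choose a column with $r_1\le r\le r_2$. By (b) and (c), both $\kappa_r\Phi_r(\xi_1)$ and $\kappa_r\Gamma_r$ are less than $(1+\xi_1)/2$. By (a), the bound \eqref{eq:C} proves the claim for $1.036\le\xi\le\xi_1$. The bound \eqref{eq:D} proves it for $\xi\ge\xi_1$. \qed

\section{Proof of Proposition \ref{prop:test}}\label{sec:pftest}

Write $\ell=\sqrt{2\log M}$. The maximum of $m$ independent standard normal variables is $\sqrt{2\log m}+O_P(1)$, uniformly in $m\ge1$. The same holds for the largest of $m$ of the norms $\|Z_j\|$.

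\subsection{A One-Dimensional Test}

Suppose that $X_j=t_j+z_j/\ell$ for $j\in J$, with independent standard normal $z_j$. We test whether all $t_j\le0$. We use an unbiased estimate of an entire function, as in \cite{LNS}. The function is bounded on the negative axis and grows quickly to the right of it, an idea used with Chebyshev polynomials in \cite{CDRV}. Put
\[
H(t)=\cosh\big(c\sqrt t\,\log M\big),\qquad\phi(x)=\E H(x+\mathrm i\,z/\ell),\quad z\sim N(0,1).
\]
Then $|H|\le1$ on $(-\infty,0]$, and $H(t)\ge\frac12M^{c\sqrt t}$ for $t\ge0$.

In terms of Hermite polynomials, $\phi(t+z/\ell)=\sum_mH^{(m)}(t)\mathrm{He}_m(z)/(m!\,\ell^m)$. Therefore $\E\phi(X_j)=H(t_j)$ and
\[
\E\phi(X_j)^2=\sum_{m\ge0}\frac{H^{(m)}(t_j)^2}{m!\,\ell^{2m}}=\E|H(t_j+V/\ell)|^2,
\]
where $V$ is a complex normal variable with $P(|V|>x)=e^{-x^2}$. For real $t$ and complex $v$,
\[
2c\,|\mathrm{Re}\sqrt{t+v}|\le2c\sqrt{t_++|v|}\le c^2+t_++|v|.
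\]
Also $\E M^{|V|/\ell}=\E e^{\ell|V|/2}=M^{1/8+o(1)}$. Since $c^2+1/8=55/56$,
\begin{equation}\label{eq:var}
\E\phi(X_j)^2\le M^{55/56+(t_j)_++o(1)}.
\end{equation}

Let $\beta=\ell^{-1/2}$. The test accepts if
\[
\max_jX_j\le1+\beta\qquad\text{and}\qquad\sum_j\phi(X_j)\le2M.
\]
Put $m(\delta)=\#\{j:t_j\ge\delta\}$. Call $(t_j)$ \emph{thin} if $m(\delta)\le M^{(1+2\beta-\delta)^2}$ for $0<\delta\le1+2\beta$, and $m(\delta)=0$ for larger $\delta$.

If $(t_j)$ is not thin, then $\max X_j\ge1+2\beta-O_P(1/\ell)$, and the test rejects with probability tending to one. If it is thin, then $(1-\delta)^2+\delta\le1$ on $[0,1]$ gives
\[
\sum_jM^{(t_j)_+}=|J|+\log M\int_0^\infty m(\delta)M^\delta\,d\delta\le M^{1+o(1)}.
\]
By \eqref{eq:var} and Chebyshev's inequality, $\sum\phi(X_j)=\sum H(t_j)+o_P(M)$.

In particular, if all $t_j\le0$, the test accepts with probability tending to one. In general, outside an event of vanishing probability, acceptance implies that $(t_j)$ is thin and $\sum H(t_j)\le3M$. Since $H\ge-1$, the latter gives $m(\delta)\le8M^{1-c\sqrt\delta}$. Acceptance thus implies
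\begin{equation}\label{eq:count}
\max_jt_j\le1+o(1),\qquad m(\delta)\le M^{\varrho(\delta)^2+o(1)}\quad(0<\delta\le1).
\end{equation}

\subsection{The General Case}

For a unit vector $e\perp\mathbb A$, put $t_j(e)=\langle e,\theta_j\rangle-\sup_{v\in\Theta}\langle e,v\rangle$. This is $2C$-Lipschitz in $e$. It is nonpositive if $\theta_j\in\Theta$, and otherwise its maximum over $e$ is $d_j=\dist(\theta_j,\Theta)$. Choose a finite set $\mathcal E$ of such vectors, depending only on $C$ and $\tau$, so that $\max_{e\in\mathcal E}t_j(e)\ge d_j-\tau/3$ whenever $d_j>0$. Accept $\Theta$ if the one-dimensional test accepts for every $e\in\mathcal E$, with $X_j=\langle e,Y_j\rangle-\sup_{v\in\Theta}\langle e,v\rangle$. Property (1) follows.

Fix a finite grid in $[0,1]$ with mesh at most $\tau/3$ that contains $0$ and $1$. Put $J_0=J$, and $J_\delta=\{j:d_j\ge\delta+\tau/3\}$ for the positive grid points. These sets are not random. So, with probability tending to one, for all of them that are nonempty,
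\[
\max_{j\in J_\delta}\|Y_j-\theta_j\|\le(\log|J_\delta|/\log M)^{1/2}+\tau/2.
\]
On acceptance, \eqref{eq:count} gives $|J_\delta|\le M^{\varrho(\delta)^2+o(1)}$ and $d_j\le1+\tau/3+o(1)$. For each $j$, take the largest grid point $\delta$ with $j\in J_\delta$. Then $d_j\le\delta+\tau$ and $\|Y_j-\theta_j\|\le\varrho(\delta)+\tau$. \qed

\section{Estimation Near the Endpoints}

Let $\check f^{\,l}$ be the blockwise linear fit with block length $l$, a power of two, so that $\check f=\check f^{\,\check m/q}$. Put $m_*=nb(\log n)^{-\gamma}$. We write $\|\cdot\|_0$ for the supremum over $[0,C_0b]$, where $C_0\ge1$ is fixed. The right endpoint is treated in the same way.

\begin{proposition}\label{prop:end}
Uniformly over $f\in\mathcal C(r,L)$:
\begin{itemize}
\item[(1)] $\E\|\check f^{\,l}-f\|_0=o(\psi_n)$ for nonrandom $l\asymp m_*$;
\item[(2)] $\E\big(\|\check f-f\|_0-\chi_r\psi_n\big)_+=o(\psi_n)$.
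\end{itemize}
\end{proposition}

\begin{proof}
Recall that $\psi_n\asymp Lb^r\asymp\{\log n/(nb)\}^{1/2}$. The bias of $\check f^{\,l}$ is $O(L(l/n)^r)$. On each block, its noise is a line whose end values are normal with variance $O(1/l)$. For $l\ge m_*/q$, the interval $[0,C_0b]$ meets $O(\log n)$ blocks. Summing over dyadic $l$,
\begin{equation}\label{eq:noise}
\E\max_{l\ge m_*/q}\|\check f^{\,l}-\E\check f^{\,l}\|_0=O\big(\{q\log\log n/m_*\}^{1/2}\big)=o(\psi_n).
\end{equation}
This proves (1). For (2) we distinguish two cases.

\emph{The event $\check m\le m_*$.} For $m\le m_*$ we have $|(\Pi_m-\Pi_m^0)f|\le\sqrt m\,L(m/n)^r\le\sigma$. The projection has rank below $2q$. By Gaussian concentration, for large $n$,
\[
P(\check m=m)\le\exp\{-(u_m-\sqrt{2q}-1)^2/2\}\le(m/n^{4/5})^{1/2}e^{-\sqrt{\log n}/4}.
\]
Outside an event of probability $O(n^{-3})$, the noise of every $\check f^{\,l}$ is $O(\{\log n/l\}^{1/2})$. The exceptional event contributes $O(1/n)$ to the risk, since the error is always $O(1+\max|\epsilon_i|)$. The bias is $o(\psi_n)$. Summing over $m$, we see that this case contributes $o(\psi_n)+o(n^{-2/5})=o(\psi_n)$.

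\emph{The event $\check m>m_*$.} By \eqref{eq:noise}, only the bias matters. Fix a large $R\ge C_0$ and put $l=\check m/q$. If $l<nb/R$, the bias is $O(\psi_n/R)$.

Suppose $l>2Rnb$. The least squares lines for the first $m/2$ and the first $m$ observations differ on $[0,m/(2n)]$ by $O(X_m/\sqrt m)$. Also $X_m\le u_m\le2\sqrt{\log n}$ for all $m<\check m$. Summing over dyadic $m$, we find that $\|\check f^{\,l}-\check f^{\,l_0}\|_0=O(\psi_n/\sqrt R)$, where $l_0$ is the power of two in $(Rnb,2Rnb]$.

Since $R$ is arbitrary, it now suffices to prove the following. On the event $\check m\ge qnb/R$, and up to an error of expectation $o(\psi_n)$, the bias of $\check f^{\,l}$ is at most $\chi_r\psi_n$ for all $l\in[nb/R,2Rnb]$.

Fix $R'$ and take a power of two $m\in[R'nb,2R'nb]$. Since $q\to\infty$, the event implies $X_m\le u_m$ for large $n$. If $|(\Pi_m-\Pi_m^0)f|/\sigma>u_m+(\log n)^{1/4}$, this has probability $o(1)$, and the bias is $O(\psi_n)$ in any case. So assume the reverse inequality. Then, because $|f-\Pi_mf|=o(\sqrt{\log n})$,
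\[
|f-\Pi_m^0f|^2\le\sigma^2\big(\gamma-\tfrac15+o(1)\big)\log n=2\sigma^2(\omega^2+o(1))\log N,\qquad\omega^2=\frac{2-r}{5(r-1)}.
\]
Subtract the line $\Pi_m^0f$ from $f$, and rescale the axes by $b$ and $Lb^r$. Let $n\to\infty$ and then $R'\to\infty$. The resulting functions are relatively compact, and every locally uniform limit $g$ lies in $\F_r^+$ with $\|g\|\le\omega$. Thus $g(0)\le B_r\omega^\nu$.

The residual of $(v-x)_+$ from its least squares line on $[0,1]$, for $0\le v\le1$, takes the values $v(1-v)^2$, $-2v^2(1-v)^2$ and $v^2(1-v)$ at $0$, $v$ and $1$. So it is bounded by $v$. By \eqref{eq:hinge}, the residual of $g$ on any interval is therefore bounded by $\int v\,g''(dv)=g(0)$. Since $B_r\omega^\nu Lb^r=\chi_r\psi_n$, the claim follows. Uniformity in $r$ follows from Proposition \ref{prop:const}(3).
\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:upper}

We first transfer Theorem \ref{thm:key} to the space $\mathbb V$.

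\begin{lemma}\label{lem:finite}
Fix $\ve,r_0,\lambda_0,\lambda_1$. The following holds for all large $k$. Let $r\in[r_0,2]$, $\lambda_0\le\lambda\le\lambda'\le\lambda_1$, $v\in\lambda\Theta_r$, $v'\in\lambda'\Theta_r$ and $\delta\in[0,1]$. If
\[
\dist(v',\lambda\Theta_r)\le\delta+1/k\qquad\text{and}\qquad\|v-v'\|\le1+\varrho(\delta)+2/k,
\]
then $|v_0-v_0'|\le(1+\ve)A_r(\lambda^\gamma+\lambda'^{\,\gamma})$.
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples with $k\to\infty$ along which $r,\lambda,\lambda',\delta$ converge. Let $v''$ be the projection of $v'$ onto $\lambda\Theta_r$. Then $\|v-v''\|\le\|v-v'\|$. Subtract the same affine vector from $v,v',v''$ so that $v_0=v_1=0$, and interpolate linearly on the grid $i/k$.

The slopes have bounded oscillation on compact sets, and the differences have bounded norms. So a subsequence converges locally uniformly to functions $f,g,g_0$. By Fatou's lemma and the continuity of $\varrho$, these satisfy the hypotheses of Theorem \ref{thm:key}. Since $A_r$ is continuous, they violate its conclusion.
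\end{proof}

Fix $\ve$ and $\mathcal K$, and let $f\in\mathcal C(r,L)$ with $(r,L)\in\mathcal K$. By Jensen's inequality, it is enough to bound the risk before averaging over $\zeta$. Linear interpolation of $f$ between design points costs at most $Ln^{-r}=o(\psi_n)$. So we need only consider the design points and the point $0$, which is covered by Proposition \ref{prop:end}.

\subsection{The Band and the Tuning Constants}

Let $\mathcal G$ be the event that the noise in every $S_m(x)$ and $S_m'(x)$ is at most $t_m$ in absolute value. Then $P(\mathcal G^c)\le2n^{-3}$. At design points the error never exceeds $L+\max_i|y_i'-f(x_i)|+3t_0$. Hence $\mathcal G^c$ contributes $O(1/n)$ to the risk, and we work on $\mathcal G$.

With $h=2m/n$, convexity gives
\[
0\le\E S_m(x)-f(x)\le\E W_m(x)\le\tfrac12h\{f'(x+h)-f'(x-h)\}\le Lh^r.
\]
Consequently $|\tilde f-f|\le w$, and for every admissible $m$,
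\begin{equation}\label{eq:w}
w(x)\le\tfrac12h\{f'(x+h)-f'(x-h)\}+5t_m .
\end{equation}
The projection in Step 5 therefore does not increase the error, and the projected value has error at most $2w(x)$. Moreover $w(x)\le6t_m$ for every admissible $m\le\hat m$.

For $m\ge1$ we have $t_m\asymp\psi_n(nb/m)^{1/2}$ and $Lh^r\asymp\psi_n(m/(nb))^r$, and $W_m\le Lh^r+2t_m$. So there are constants $0<c_1<C_1$, depending only on $\ve,\mathcal K,\sigma$, such that for large $n$,
\[
\hat m\ge c_1nb,\qquad\text{and}\qquad12t_m\le\psi_n\quad\text{for }m\ge C_1nb.
\]
We choose the tuning constants in the following order.
\begin{itemize}
\item Take $\eta$ so small that $\eta t_m\le\psi_n$ for $m\ge c_1nb$.
\item Take an integer $K_0$ so large that $10t_{K_0m}\le\eta t_m$ for all $m\ge1$.
\item Take $\lambda_0,\lambda_1$ so that $2\lambda_0\le u^{p/2}/\sqrt{1+\ve}\le\lambda_1/4$ for all $u\in[c_1/2,C_1]$ and $r\in[r_0,2]$.
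\item Take $k$ so large that Lemma \ref{lem:finite} holds and $2L(C_1b/k)^r\le\ve\psi_n$.
\end{itemize}
Put $C_0=\max\{1,\,3(K_0+k)C_1\}$, and let $D$ be the supremum of $|\check f-f|$ over the points within $C_0b$ of an endpoint.

\subsection{The Case $\hat m>C_1nb$}

At every design point at distance at least $3C_1b$ from the endpoints, $m=\lceil C_1nb\rceil$ is admissible and does not exceed $\hat m$. The error there is at most $12t_m\le\psi_n$. The other design points lie outside $[z,1-z]$, and their error is at most $D$.

\subsection{The Case $c_1nb\le\hat m\le C_1nb$}

Now $z\le C_0b$, so the error outside $[z,1-z]$ is at most $D$. At inactive points of $[z,1-z]$ it is at most $\eta t_{\hat m}\le\psi_n$. At active points it is at most $12t_{\hat m}=O(\psi_n)$. It therefore suffices to bound the error at active points with conditional probability tending to one, given $y'$.

Since $\hat b/b\in[c_1/2,C_1]$, we have $\hat r-r=O(\log\log n/\log n)$. It follows that $M/N\to\infty$ and $\log M\sim\log N$.

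Apply \eqref{eq:w} with $m=K_0\hat m$, so that $h\asymp b$. At an active point $x$,
\[
f'(x+h)-f'(x-h)\ge\eta t_{\hat m}/h\asymp b^{r-1}.
\]
But $f'$ is nondecreasing and $f'(1)-f'(0)\le L$. So the active points are covered by $O(b^{1-r})$ intervals of length $4h$. The number of active bins is thus $O(b^{1-r})=O(N)$, which is at most $M$ for large $n$.

Let $\bar f(x)$ be the average of $f$ over a translate of a bin centered at $x$. This function is convex, satisfies the same H\"older condition as $f$, and $|\bar f-f|\le L(l/n)^r$. Given $y'$, the $Y_j$ in one residue class follow the model of Proposition \ref{prop:test}. The coordinates of $a\theta_j$ are the values of $\bar f$ at bin centers. Hence
\[
\theta_j\in\lambda_*\Theta_r,\qquad\lambda_*=\frac{L\hat b^r}{a}=(1+o(1))\frac{(\hat b/b)^{p/2}}{\sqrt{1+\ve}}.
\]
Since $k$ is fixed and $\hat r-r\to0$, we have $\Theta_r\subset(1+o(1))\Theta_{\hat r}$. So there is a nonrandom (given $y'$) grid value $\lambda^+\le(1+\ve+o(1))\lambda_*$ such that all $\theta_j\in\lambda^+\Theta_{\hat r}$. All the sets involved lie within a bounded distance of $\mathbb A$.

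Apply Proposition \ref{prop:test} to the finitely many grid values and residue classes. With conditional probability tending to one, $\hat\lambda\le\lambda^+$ and every $\theta_j$ is compatible with $(Y_j,\hat\lambda\Theta_{\hat r})$. In particular, the pair $(\theta_j,\lambda^+)$ contributes one of the intervals \eqref{eq:int}.

Next let $(v,\lambda)$ and $(v',\lambda')$ be any two pairs in \eqref{eq:int}, with $\lambda\le\lambda'$. Let $\delta$ be a value witnessing the compatibility of $v'$. Since $\hat\lambda\Theta_{\hat r}\subset\lambda\Theta_{\hat r}$ and $\varrho\le1$,
\[
\dist(v',\lambda\Theta_{\hat r})\le\delta+1/k,\qquad\|v-v'\|\le1+\varrho(\delta)+2/k.
\]
By Lemma \ref{lem:finite}, the two intervals meet. Compact intervals that meet pairwise have a common point. So $T_j$ is well defined and lies in the interval belonging to $(\theta_j,\lambda^+)$. That is,
\[
a\,|T_j-(\theta_j)_0|\le(1+\ve)aA_{\hat r}(\lambda^+)^{1/(2\hat r+1)}\le\{(1+\ve)^2+o(1)\}\,A_ra\lambda_*^\gamma .
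\]
Here
\[
A_ra\lambda_*^\gamma=A_rL^\gamma\{2(1+\ve)\sigma^2\log M/n\}^{r\gamma}\le(1+\ve+o(1))\psi_n.
\]
Replacing $\bar f$ by $f$ and interpolating between bin centers add at most $2L(l/n)^r\le\ve\psi_n$. The error at active points is therefore at most $(1+8\ve+o(1))\psi_n$.

\subsection{Conclusion}

In both cases, up to a remainder of expectation $o(\psi_n)$, the error is at most $(1+8\ve)\psi_n$ at distance more than $C_0b+1/n$ from the endpoints, and at most $\max\{(1+8\ve)\psi_n,D\}$ everywhere. By Proposition \ref{prop:end}(2), $\E(D-\chi_r\psi_n)_+=o(\psi_n)$.

Now take $\ve=1/j$ and $\mathcal K=[1+1/j,2]\times[1/j,j]$ for $j\ge2$. Choose increasing $n_j$ such that, for $n\ge n_j$, the $o(\psi_n)$ terms for the $j$th estimator are at most $\psi_n/j$ on $\mathcal K$, and $C_0b+1/n<1/j$. Use the $j$th estimator for $n_j\le n<n_{j+1}$. This proves the upper bounds in Theorems \ref{thm:adapt} and \ref{thm:closed}(1).

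If $r$ and $L$ are known, replace $\check f$ by the estimator in Proposition \ref{prop:end}(1). Then $\E D=o(\psi_n)$, and we obtain the upper bound in Theorem \ref{thm:minimax}. \qed

\section{Proofs of the Lower Bounds}\label{sec:lower}

\subsection{The Minimax Bound}

We follow the scheme of \cite{Kor}, but space the perturbations widely enough to respect both constraints. Take $f_\pm$ and $u$ from Proposition \ref{prop:const}(2). After multiplication by a constant slightly below one, $f_\pm\in\F_{r'}$ for all $r'$ near $r$, so the argument is locally uniform in $r$. The measures $f_\pm''$ have the same total mass $m_0$.

Put $W=1/b$ and $d=W^{2-r}\log W$. Choose points $z_1,\dots,z_J$ with spacing $d$ in the middle half of the interval $W\!\cdot\!I$. We can take $J\asymp W^{r-1}/\log W=N^{1+o(1)}$. For $\omega\in\{-,+\}^J$, let
\[
F_\omega=\sum_jf_{\omega_j}(\cdot-z_j),\qquad f_\omega(x)=Lb^rF_\omega(x/b).
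\]
Consider an interval of length $t\le W$. If it meets at most one of the supports of $f''_{\omega_j}(\cdot-z_j)$, its $F_\omega''$-mass is at most $t^\alpha$. Otherwise $t\ge d/2$ for large $n$, and its mass is at most $5m_0t/d\le5m_0t^\alpha/\log W\le t^\alpha$. Hence $f_\omega\in\mathcal C(r,L)$.

Changing $\omega_j$ changes $f_\omega$ by $\pm2Lb^ru(x/b-z_j)$, and these functions have disjoint supports. Under the uniform prior on $\omega$, the signs therefore give $J$ independent testing problems. The Bayes error of each is
\[
P\big(Z>\{(2\|u\|^2+o(1))\log N\}^{1/2}\big)=N^{-\|u\|^2+o(1)},\qquad Z\sim N(0,1).
\]
Since $\|u\|<1$, any rule recovers all the signs with probability at most $(1-N^{-\|u\|^2+o(1)})^J\to0$. An estimator with error below $Lb^ru(0)$ on $I$ recovers all of them. So the minimax risk is at least $(1-o(1))Lb^ru(0)$, and $u(0)$ is arbitrarily close to $A_r$. This completes the proofs of Theorems \ref{thm:minimax} and \ref{thm:adapt}. \qed

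\subsection{The Price at the Endpoint}

By the previous subsection, we may assume $\chi_r>1$, so that $r<2$. We use the two-point argument of \cite{Lep90,BL}. Let $\omega^2=(2-r)/\{5(r-1)\}$. Choose $g\in\F_r^+$ with $\|g\|<\omega$ and $g(0)$ close to $B_r\omega^\nu$. As in Proposition \ref{prop:const}(3), one choice serves for all exponents near $r$.

The function $f_1(x)=Lb^rg(x/b)$ belongs to $\mathcal C(r,L)$. Since $g$ is nonnegative and nonincreasing,
\[
\sigma^{-2}\sum_if_1(x_i)^2\le2\|g\|^2\log N=\frac{\|g\|^2}{\omega^2}\Big(\gamma-\frac15\Big)\log n .
\]
Fix $\ve>0$ and let $\mathcal A=\{|\hat g(0)|>\ve\psi_n\}$. Under $f=0$, Markov's inequality gives
\[
P(\mathcal A)\le n^{-2/5+o(1)}/\psi_n=\exp\big\{-\tfrac12\big(\gamma-\tfrac15-o(1)\big)\log n\big\}.
\]
Since $\|g\|<\omega$, the Neyman--Pearson lemma shows that $P(\mathcal A)\to0$ under $f_1$ as well. The risk of $\hat g$ at $f_1$ is thus at least $(1-o(1))(f_1(0)-\ve\psi_n)$. The ratio $f_1(0)/\psi_n=g(0)/A_r$ is arbitrarily close to $\chi_r$. This proves Theorem \ref{thm:closed}(2).

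By the upper bound for $r=2$, the estimator $\hat f$ satisfies the hypothesis of part (2). Equality in part (1) follows. \qed

\end{document}
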